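# Realization Theory for LPV State-Space Representations from Frozen Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop a realization theory for linear parameter-varying state-space representations with affine dependence (LPV-SSAs) in which the only data are the frozen models, i.e., the time-invariant systems obtained by holding the scheduling variable constant. Such data are widely regarded as insufficient, since each frozen model is known only up to its own change of basis. We show that a generic LPV-SSA with at least two inputs or at least two outputs is nevertheless determined by its frozen models, up to a constant isomorphism. Its response to arbitrarily fast scheduling is therefore determined too. A coherent basis is computed by solving one linear system, whose rank certifies the answer, from a number of operating points that is optimal up to a constant factor. Uniqueness also holds generically for low-rank and linear fractional dependence. It fails in the single-input single-output case, where we count the solutions exactly.

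## I. Introduction

*Linear parameter-varying* (LPV) systems are linear systems whose coefficients depend on a measured signal, the *scheduling variable*. They are the standard models for gain-scheduled control, and many design methods require state-space matrices that are affine in this signal. Such models are often obtained by the *local approach*: one holds the scheduling variable at several operating points, identifies a linear time-invariant (LTI) model at each of them, and interpolates [2], [4]–[6]. For plants that cannot be moved quickly during an experiment, these may be the only data available.

The weak point of this approach is that each local model comes in an arbitrary state basis. The choice of bases has no effect on the local experiments, but it changes the response as soon as the scheduling variable moves [2], [3]. Making this choice correctly is the *coherent basis problem*. Zhang and Ljung [7] showed that, without a global structural assumption, the local models do not contain the required information; see also [8]. Alkhoury, Petreczky and Mercère [9] observed that none of the existing local techniques is consistent for black-box state-space models, and they bounded the resulting error for slow scheduling.

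Petreczky, Tóth and Mercère [1] established a Kalman-style theory for LPV-SSAs, later extended in [10], [11]. One of their motivations was to understand when a controller designed for an identified model works for the plant. They proved that minimal LPV-SSAs with the same input-output function are related by a constant isomorphism. Their theory uses the response to all scheduling signals, which encodes products of the system matrices in every order. Frozen models reveal only sums of these products over all orderings. The question is whether affine dependence is a strong enough assumption to recover the individual products.

In this paper we show that, for multivariable systems, it generically is. We give an explicit controllability condition under which frozen equivalence implies isomorphism, and we prove that it holds generically with two or more inputs. Two or more outputs suffice by duality. We then give a polynomial-time algorithm for the coherent basis, which makes the local approach consistent for black-box models, and we determine the number of operating points needed up to a constant factor. We also explain why the simplest examples suggest the opposite conclusion: with one input, one output and one scheduling variable, a generic system has exponentially many frozen-equivalent realizations. All results hold in both continuous and discrete time.

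Several ingredients have precedents. Hazewinkel and Perdon [12] studied when pointwise isomorphic families of systems are related by a transformation depending regularly on the parameter, and recovering that transformation from reachability matrices is standard there. We use the behavior at infinity to force it to be constant. This is related to the fact that a matrix of linear forms is determined by its cokernel sheaf [13], [14]. The rank-one transformation in Appendix B is of the type studied by Vinnikov [15], and controllability conditions at complex parameter values appear in two-dimensional systems theory [16]. To our knowledge, the identifiability theorems, the algorithm and the bounds below are new.

Section II fixes notation, and Section III defines frozen models and frozen equivalence. Section IV presents the main results. The proofs are in the Appendix.

## II. Notation

For $A\in\mathbb C^{n\times n}$, put $R(A,B)=[B\ \ AB\ \cdots\ A^{n-1}B]$ and $O(A,C)=R(A^\top,C^\top)^\top$. A *form* is a homogeneous polynomial, $\mathbb{CP}^k$ is complex projective space, and $\dim\emptyset=-1$.

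A property holds for a *generic* element of a real or complex vector space if it holds outside the zero set of a nonzero polynomial. The exceptional set then has measure zero. A property that is generic over $\mathbb C$ is generic over $\mathbb R$.

Besides LTI realization theory [17], we use the following standard facts on complex varieties [18].

- **(F1)** Polynomial images of constructible sets are constructible. For a polynomial map $f$ on an irreducible variety $V$, every nonempty fiber has dimension at least $\dim V-\dim f(V)$, with equality for generic fibers.
- **(F2)** If $X$ is an irreducible projective variety and $Z\subset X$ is closed with $\dim Z\le\dim X-2$, then every regular function on $X\setminus Z$ is constant. Indeed, it extends to the normalization of $X$, which is projective.
- **(F3)** (Bertini.) Let $F$ be a form on $\mathbb C^M$ and let $\Lambda:\mathbb C^{k+1}\to\mathbb C^M$ be a generic linear map, $k\ge1$. If $F$ is squarefree, so is $F\circ\Lambda$. If $F$ is irreducible and $k\ge2$, then $F\circ\Lambda$ is irreducible.

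## III. Preliminaries

An LPV-SSA $\Sigma$ of dimension $n\ge1$, with $m$ inputs, $\ell$ outputs and $k\ge1$ scheduling variables, is a system
$$
\xi x(t)=A(p(t))x(t)+B(p(t))u(t),\qquad y(t)=C(p(t))x(t).
$$
Here $\xi$ is the derivative or the forward shift, $p(t)\in\mathbb P\subseteq\mathbb R^k$, and $A(p)=A_0+\sum_{i=1}^k p_iA_i$, with $B$ and $C$ of the same form. We omit the feedthrough term, which is independent of the state basis and can be fitted separately. Genericity refers to the space $\Theta$ of tuples $(A_i,B_i,C_i)_{i=0}^k$. The *dual* $\Sigma^\top$ has the matrices $(A_i^\top,C_i^\top,B_i^\top)$.

*We assume that $\mathbb P$ contains an affine basis of $\mathbb R^k$, and that a product of two polynomials vanishes on $\mathbb P$ only if one of the factors does.* This holds if $\mathbb P$ has nonempty interior. It also holds if $\mathbb P$ is the image of a connected open set under $(\psi_1,\dots,\psi_k)$, where $1,\psi_1,\dots,\psi_k$ are linearly independent analytic functions. Polynomial and trigonometric dependence on physical parameters is therefore covered.

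Two LPV-SSAs are *isomorphic* if $A_i'T=TA_i$, $B_i'=TB_i$ and $C_i'T=C_i$ for all $i$ and one nonsingular matrix $T$.

**Definition 1 (Frozen models).** The *frozen model* of $\Sigma$ at $p\in\mathbb P$ is the LTI system $(A(p),B(p),C(p))$. We call $\Sigma$ *frozen-minimal* if this system is minimal for at least one $p\in\mathbb P$. Two LPV-SSAs are *frozen equivalent on* $Q\subseteq\mathbb P$ if their frozen models have the same transfer function at every $p\in Q$.

**Definition 2 (Determination by frozen models).** We say that $\Sigma$ is *determined on* $Q$ if every LPV-SSA of dimension at most $n$ that is frozen equivalent to $\Sigma$ on $Q$ is isomorphic to $\Sigma$.

A frozen-minimal $\Sigma$ is observable and span-reachable from zero. By [1, Theorem 1], a representation of the same dimension then has the same zero-state input-output function if and only if it is isomorphic to $\Sigma$. Thus Definition 2 says exactly that the frozen models and the dimension fix the response to *all* scheduling signals.

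**Example 1.** The systems $\xi x=ax+u,\ y=px$ and $\xi x=ax+pu,\ y=x$ are frozen equivalent but not isomorphic. Their difference can be connected in parallel with any system without changing its frozen models. Hence the dimension bound in Definition 2 is necessary.

## IV. Main results

We first treat uniqueness. We then turn to the realization algorithm, the number of operating points, and structured dependence.

### A. Uniqueness from frozen models

For $q=(q_0,\dots,q_k)\in\mathbb C^{k+1}$, put $A(q)=\sum_{i=0}^kq_iA_i$, and define $B(q)$ and $C(q)$ likewise. We identify $p$ with $(1,p)$. Let $X\subseteq\mathbb{CP}^k$ be the Zariski closure of $\mathbb P$. It is irreducible and has dimension at least one.

**Definition 3 (Projective controllability).** Let $Z$ be the set of $q\in X$ for which $(A(q),B(q))$ is not controllable. We call $\Sigma$ *projectively controllable* if $\dim Z\le\dim X-2$, and *projectively observable* if $\Sigma^\top$ is projectively controllable.

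For $k=1$, this means that $(A(p),B(p))$ is controllable for every complex $p$ and that $(A_1,B_1)$ is controllable. If $\mathbb P$ has nonempty interior, it means that the maximal minors of $R(A(q),B(q))$ have no common factor.

**Theorem 1 (Isomorphism theorem for frozen models).** *A frozen-minimal LPV-SSA that is projectively controllable or projectively observable is determined on $\mathbb P$.*

**Theorem 2 (Generic uniqueness).** *Fix $\mathbb P,n,m,\ell$. A generic LPV-SSA is determined on $\mathbb P$ if and only if $\max(m,\ell)\ge2$. It is projectively controllable if $m\ge2$, and projectively observable if $\ell\ge2$.*

The proofs are given in Appendix A. The points at infinity in Definition 3 cannot be ignored.

**Example 2.** Let $S\ne0$ satisfy $S^2=0$. The system $(aI,I,I)$ is controllable and observable at every finite $p$. It is frozen equivalent, but not isomorphic, to $(aI,\,I+pS,\,I-pS)$.

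**Remark 1 (Constant input or output matrices).** If $B$ is required to be constant in all representations under comparison, put $B(q)=B_0$. Theorem 1 and the positive part of Theorem 2 then hold with the same proofs, with degree $i$ in place of $i+1$ in Lemma 2. The same applies to $C$.

In the remaining case the ambiguity can be described completely.

**Theorem 3 (One input and one output).** *Let $m=\ell=1$, let $\mathbb P$ have nonempty interior, and put $d=n(n+1)/2$. For generic $\Sigma$, consider the isomorphism classes of $n$-dimensional LPV-SSAs that are frozen equivalent to $\Sigma$ on $\mathbb P$.*

1. *If $k\ge2$, there are exactly two, those of $\Sigma$ and $\Sigma^\top$.*
2. *If $k=1$ and complex matrices are allowed, there are exactly $\binom{2d}{d}$. The number of real classes is the coefficient of $t^d$ in $(1+t)^{2a}(1+t^2)^{d-a}$, where $2a$ is the number of real zeros of $\det[C(p)A(p)^{i+j}B(p)]_{i,j=0}^{n-1}$. This number is at least $\binom{d}{\lfloor d/2\rfloor}$.*

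The proof is given in Appendix B. For $n=4$ and $k=1$, at least 252 real systems with different dynamics share the same frozen models. With a second input or output, there is generically only one.

### B. Realization algorithm

In a coherent basis, $A(p)^iB(p)$ is a polynomial of degree at most $i+1$. This condition is *linear* in the unknown basis transformations, and the algorithm imposes it.

**Algorithm 1 (Realization from local models).**

*Input:* points $p^1,\dots,p^N\in\mathbb P$ containing an affine basis, and minimal $n$-dimensional LTI models $(\hat A_j,\hat B_j,\hat C_j)$ in arbitrary bases.

1. Let $\mathcal V_i\subseteq\mathbb R^N$ be the space of vectors $(f(p^1),\dots,f(p^N))$, where $f$ is a polynomial of degree at most $i$.
2. Compute the space $W$ of tuples $(w_1,\dots,w_N)$, $w_j\in\mathbb R^{1\times n}$, such that for $i=0,\dots,n-1$, every entry of $w_j\hat A_j^{\,i}\hat B_j$, viewed as a function of $j$, lies in $\mathcal V_{i+1}$.
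3. If $\dim W<n$, return "no realization". If $\dim W>n$, return "undecided". Otherwise, write a basis of $W$ as the rows of $[T_1\ \cdots\ T_N]$.
4. If all $T_j$ are nonsingular and $(T_j\hat A_jT_j^{-1},\,T_j\hat B_j,\,\hat C_jT_j^{-1})$ is an affine function of $p^j$, return this function. Otherwise return "no realization".

The space $\mathcal V_{i+1}$ is spanned by $\mathcal V_i$ and its entrywise products with the $k$ coordinate functions. Hence the algorithm takes polynomially many arithmetic operations in $n,m,\ell,k,N$. It can also be applied to the transposed data.

We call $Q\subseteq\mathbb P$ *$e$-determining* if every polynomial of degree at most $e$ that vanishes on $Q$ vanishes on $\mathbb P$.

**Theorem 4 (Correctness).**

1. *Suppose $\dim W\le n$. Then Algorithm 1 decides whether some LPV-SSA of dimension at most $n$ has the given transfer functions at $p^1,\dots,p^N$. If one exists, it is unique up to isomorphism and the algorithm returns it.*
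2. *If the data come from a projectively controllable LPV-SSA of dimension $n$ and the points are $2n$-determining, then $\dim W=n$.*

The first part needs no genericity assumption. The condition $\dim W=n$ is a certificate of uniqueness that is computed from the data.

For noisy data, write the conditions of Step 2 as a matrix equation, and replace $W$ by the span of the $n$ right singular vectors with the smallest singular values. Normalize $T_1=I$, and use least squares in Step 4.

**Corollary 1 (Consistency).** *Suppose that exact data from $\Sigma$ give $\dim W=n$. There are $c,\varepsilon_0>0$ such that, if these data are perturbed by at most $\varepsilon\le\varepsilon_0$, the modified algorithm returns matrices within $c\varepsilon$ of those of a representation isomorphic to $\Sigma$.*

The proofs are given in Appendix C. In particular, a controller for the identified model that tolerates coefficient errors of size $c\varepsilon$ works for the plant, with no additional restriction on the rate of the scheduling signal.

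### C. Number of operating points

Assume $\max(m,\ell)\ge2$, and put
$$
\nu=\left\lceil\frac{n}{\lfloor\max(m,\ell)/2\rfloor}\right\rceil,\qquad N_*=k+1+\frac{kn}{m+\ell}.
$$
A *star* consists of a point together with $2\nu$ further points on each of $k$ lines through it, in linearly independent directions. It has $2k\nu+1\le12N_*$ points.

**Theorem 5 (Operating points).**

1. *If $Q\subseteq\mathbb P$ has fewer than $N_*$ points, then a generic $\Sigma$ is frozen equivalent on $Q$ to infinitely many pairwise non-isomorphic LPV-SSAs of dimension $n$.*
2. *If $Q\subseteq\mathbb P$ is a star or a finite $2\nu$-determining set, then Algorithm 1 recovers a generic $\Sigma$ from its frozen models on $Q$. If $\ell>m$, it is applied to the transposed data.*
3. *If $\mathbb P$ has nonempty interior, then a generic $\Sigma$ is determined on a generic set of $2k\nu+2$ points.*

The proof is given in Appendix D. Part 2 also covers polynomial dependence $p=(\theta,\dots,\theta^k)$, since any $2k\nu+1$ distinct values of $\theta$ give a $2\nu$-determining set.

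### D. Low-rank and linear fractional dependence

Physical parameters often enter through matrices of low rank, or rationally. These cases are not covered by Theorem 2, so we treat them separately. Fix block sizes $r_1,\dots,r_k\ge1$ and consider
$$
\begin{bmatrix}A(p)&B(p)\\C(p)&D(p)\end{bmatrix}=M_0+U\Delta(p)\bigl(I-E\Delta(p)\bigr)^{-1}V,\qquad \Delta(p)=\operatorname{diag}(p_1I_{r_1},\dots,p_kI_{r_k}).
$$
The *linear fractional class* has the free parameters $M_0,U,E,V$. The *low-rank class* has $E=0$ and $r_i\le n$. It consists of the affine systems in which the coefficient of $p_i$ has rank at most $r_i$. Frozen equivalence is required at the points where both systems are well-posed.

**Theorem 6 (Structured dependence).** *Let $\mathbb P$ have nonempty interior and let $\max(m,\ell)\ge2$. Let $\Sigma$ be a generic member of either class, and let $\Sigma'$ be any frozen-equivalent member of the same class. Then there is a constant nonsingular $T$ such that, identically in $p$,*
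$$
A'(p)T=TA(p),\quad B'(p)=TB(p),\quad C'(p)T=C(p),\quad D'(p)=D(p).
$$

The proof is given in Appendix E.

## V. Conclusions

For generic multivariable LPV-SSAs, the coherent basis problem has a unique solution. It can be computed by linear algebra from a nearly minimal number of local experiments. We have not bounded the constant in Corollary 1, which may be large, and the numerical conditioning of the method remains to be studied. The exact minimal number of operating points, and an equally simple algorithm for the classes of Theorem 6, are also open.

## Appendix: Proofs of the main results

We write $R(q)=R(A(q),B(q))$ and $O(q)=O(A(q),C(q))$. Primes refer to a second representation $\Sigma'$.

### A. Proofs of the uniqueness results

**Lemma 1.** *The uncontrollable pairs form an irreducible subvariety of codimension at least $m$ in $\mathbb C^{n\times n}\times\mathbb C^{n\times m}$. For $m=1$, the form $\det R(A,B)$ is irreducible.*

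*Proof.* By the Hautus test, this set is the projection of
$$
\{(A,B,\lambda,[w]) : wA=\lambda w,\ wB=0\}.
$$
The latter is a vector bundle over the $n$-dimensional base $\mathbb C\times\mathbb{CP}^{n-1}$, with fibers of codimension $n+m$. This proves the first claim.

For $m=1$, it follows that $\det R$ is a power of an irreducible form. If $A$ is diagonal with distinct eigenvalues, $\det R$ is a nonzero multiple of the product of the entries of $B$. Hence the exponent is one. ∎

**Lemma 2.** *Let $\Sigma$ be projectively controllable. Let $r=[r_0\ \cdots\ r_{n-1}]$, where $r_i$ is a row of $m$ complex polynomials in $p$ of degree at most $i+1$. If $r(p)$ lies in the row space of $R(p)$ on a Zariski dense subset of $\mathbb P$, then $r=wR$ on $\mathbb P$ for a constant row $w$.*

*Proof.* Homogenize $r_i$ to degree $i+1$, which is the degree of the corresponding block of $R(q)$. By density, the matrix obtained by appending the row $r(q)$ to $R(q)$ has rank at most $n$ on all of $X$. Hence, for $q\in X\setminus Z$, there is a unique $w(q)$ with $w(q)R(q)=r(q)$.

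Apply Cramer's rule to $n$ independent columns. It shows that each entry of $w$ is locally a quotient of two forms of the same degree, with nonvanishing denominator. Thus $w$ is regular on $X\setminus Z$, and it is constant by (F2). ∎

*Proof of Theorem 1.* By duality, assume projective controllability. Let $\mathbb P^\circ$ be the set of $p\in\mathbb P$ at which the frozen model is minimal. It is nonempty and Zariski open in $\mathbb P$, hence Zariski dense.

Let $\Sigma'$ be frozen equivalent to $\Sigma$ and have dimension at most $n$. Then its dimension is $n$. For $p\in\mathbb P^\circ$ there is a unique isomorphism $T(p)$ between the two frozen models, and $R'(p)=T(p)R(p)$.

Lemma 2, applied to the rows of $R'$, gives $R'=TR$ with $T$ constant. Hence $T(p)=T$ on $\mathbb P^\circ$. The relations $A'(p)T=TA(p)$, $B'(p)=TB(p)$ and $C'(p)T=C(p)$ are affine in $p$, and $\mathbb P^\circ$ contains an affine basis. So they hold for the coefficient matrices. ∎

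This proof also applies to representations with complex matrices.

*Proof of Theorem 2.* Frozen minimality is generic. Let $m\ge2$, and work over $\mathbb C$. For each $q\ne0$, the map $\Sigma\mapsto(A(q),B(q))$ is a linear surjection. By Lemma 1,
$$
\dim\{(\Sigma,q):q\in Z\}\le\dim\Theta+\dim X-m.
$$
The systems with $\dim Z\ge\dim X-1$ therefore form a constructible set of dimension at most $\dim\Theta-m+1<\dim\Theta$. So a generic $\Sigma$ is projectively controllable, and Theorem 1 applies. The case $\ell\ge2$ is dual.

Let $m=\ell=1$. Put $\delta_c(q)=\det R(q)$ and $\delta_o(q)=\det O(q)$, which are forms of degree $d=n(n+1)/2$. By Lemma 1, $\det R(A,B)\det O(A,C)$ is a product of two distinct irreducible forms. By (F3), $\delta_c\delta_o$ is squarefree for generic $\Sigma$.

An isomorphism multiplies $\delta_c$ by a constant, whereas passing to the dual exchanges $\delta_c$ and $\delta_o$. Hence $\Sigma^\top$ is not isomorphic to $\Sigma$. The two are frozen equivalent because their transfer functions are scalar. ∎

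### B. Proof of Theorem 3

We work over $\mathbb C$. Frozen equivalence means equality of the forms $C(q)A(q)^iB(q)$ for $0\le i<2n$. Let $\Gamma(\Sigma)$ be the tuple of these forms. The product $\delta_c\delta_o=\det(OR)$ depends only on $\Gamma(\Sigma)$. Let $\mathcal S$ be the set of systems for which it is nonzero and squarefree. By the preceding proof, a generic system belongs to $\mathcal S$.

**Lemma 3.** *Frozen-equivalent systems $\Sigma,\Sigma'\in\mathcal S$ are isomorphic if and only if $\delta_c'$ is proportional to $\delta_c$.*

*Proof.* Necessity is clear. Conversely, if $\delta_c'$ is proportional to $\delta_c$, then $\delta_o'$ is proportional to $\delta_o$. The isomorphism between the frozen models is
$$
T(q)=R'(q)R(q)^{-1}=O'(q)^{-1}O(q).
$$
Its denominators divide both $\delta_c$ and $\delta_o$, which are coprime. Thus $T$ is polynomial. It is homogeneous of degree zero, so it is constant. ∎

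The formula $T=R'R^{-1}$ also shows that an isomorphism between real systems in $\mathcal S$ is real.

*Part 1.* For $k\ge2$, Lemma 1 and (F3) show that $\delta_c$ and $\delta_o$ are generically irreducible. If $\Sigma'$ is frozen equivalent to $\Sigma$, then $\delta_c'$ has degree $d$ and divides $\delta_c\delta_o$. It is therefore proportional to $\delta_c$ or to $\delta_o$. By Lemma 3, $\Sigma'$ is isomorphic to $\Sigma$ or to $\Sigma^\top$, and these two are not isomorphic.

*Part 2.* For $k=1$, the form $\delta_c\delta_o$ has $2d$ distinct zeros in $\mathbb{CP}^1$. By Lemma 3, a frozen-equivalent system is determined up to isomorphism by the $d$ zeros of its $\delta_c'$. We show that generically every subset of size $d$ occurs.

Take a zero $q_c$ of $\delta_c$ and a zero $q_o$ of $\delta_o$. There are nonzero $w,v$ and scalars $\lambda,\mu$ with
$$
wA(q_c)=\lambda w,\quad wB(q_c)=0,\quad A(q_o)v=\mu v,\quad C(q_o)v=0. \tag{1}
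$$
Suppose $wv\ne0$, normalize $wv=1$, and put $\Pi=vw$. Use coordinates $q=\alpha q_c+\beta q_o$ and define
$$
T(q)=I-\Pi+(\alpha/\beta)\Pi,\qquad T(q)^{-1}=I-\Pi+(\beta/\alpha)\Pi .
$$
By (1), $\Pi B(q)$ and $\Pi A(q)(I-\Pi)$ are constant matrices times $\beta$. Likewise, $C(q)\Pi$ and $(I-\Pi)A(q)\Pi$ are constant matrices times $\alpha$. Hence $(TAT^{-1},TB,CT^{-1})$ is again linear in $q$. It is frozen equivalent to $\Sigma$, and $\delta_c'=(\alpha/\beta)\delta_c$. So this transformation replaces the zero $q_c$ by $q_o$.

Let $\mathcal B\subset\mathcal S$ be the set of systems for which (1) has a solution with $wv=0$. The tuples $(q_c,q_o,[w],[v],\lambda,\mu)$ with $q_c\ne q_o$ and $wv=0$ form a set of dimension at most $2n+1$. For each of them, (1) imposes $2n+2$ independent linear conditions on $\Sigma$. Hence $\dim\mathcal B<\dim\Theta$.

By Lemma 3, each fiber of $\Gamma$ in $\mathcal S$ is a finite union of isomorphism classes, each of dimension $n^2$. Since $\mathcal B$ is a union of such classes,
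$$
\dim\Gamma^{-1}(\Gamma(\mathcal B))=\dim\mathcal B<\dim\Theta .
$$
Thus no system that is frozen equivalent to a generic $\Sigma$ lies in $\mathcal B$. The exchange of zeros can then be repeated freely, and all $\binom{2d}{d}$ subsets occur.

Now let $\Sigma$ be real. Fix a real point at which its frozen model is minimal. Each class has a unique representative whose frozen matrices at that point equal those of $\Sigma$. By uniqueness, this representative is real if its set of zeros is invariant under conjugation. Conversely, a real system has an invariant set of zeros.

Counting the invariant subsets gives the stated coefficient. For the lower bound, group the zeros into $d$ conjugation-invariant pairs. If $d$ is even, choose $d/2$ of these pairs. If $d$ is odd, some pair consists of real zeros, because $\delta_c$ has odd degree. Choose one of its two zeros and $(d-1)/2$ of the other pairs. In both cases there are at least $\binom{d}{\lfloor d/2\rfloor}$ choices. ∎

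### C. Proofs of the results on the algorithm

Changing the local bases does not change $\dim W$. For a finite set $Q$, let $W(\Sigma,Q)$ be the space obtained from $(\hat A_j,\hat B_j)=(A(p^j),B(p^j))$. It contains the $n$-dimensional space of constant tuples.

**Lemma 4.** *Let $\Sigma$ be projectively controllable, let $Q$ be $2n$-determining, and let every $(A(p^j),B(p^j))$ be controllable. Then $W(\Sigma,Q)$ consists of the constant tuples.*

*Proof.* Take $(w_j)\in W(\Sigma,Q)$. Choose polynomial rows $r_i$ of degree at most $i+1$ with $r_i(p^j)=w_jA(p^j)^iB(p^j)$, for $0\le i<n$.

Put $\chi(s,p)=\det(sI-A(p))$. Let $\rho(s,p)$ be the polynomial part, in $s$, of
$$
\chi(s,p)\sum_{i<n}r_i(p)s^{-i-1},
$$
and put $g=\rho/\chi$. Then $\rho$ has total degree at most $n$, and the expansion of $g$ at $s=\infty$ begins with $\sum_{i<n}r_is^{-i-1}$. Moreover,
$$
g(s,p^j)=w_j(sI-A(p^j))^{-1}B(p^j). \tag{2}
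$$

Let $M=[sI-A(p)\ \ B(p)]$. Any $n+1$ columns of $M$ give a kernel vector $(x;u)$ whose entries are signed maximal minors or zero. Call these the *Cramer vectors*. They have total degree at most $n$.

For a Cramer vector, (2) shows that $g(s,p^j)u(s,p^j)=-w_jx(s,p^j)$ is a polynomial in $s$. Divide $\rho u$ by $\chi$, which is monic in $s$. The coefficients of the remainder are polynomials in $p$ of degree at most $2n$. They vanish on $Q$, hence on $\mathbb P$. So $gu$ is polynomial in $s$ for every $p\in\mathbb P$ and every Cramer vector.

Fix $p\in\mathbb P$ with $(A(p),B(p))$ controllable. By Cramer's rule, any polynomial kernel vector of $M$, multiplied by any maximal minor, is an $\mathbb R[s]$-combination of Cramer vectors. The maximal minors are coprime by the Hautus test. Hence the Cramer vectors generate the kernel over $\mathbb R[s]$, and $gu$ is polynomial for every polynomial kernel vector $(x;u)$.

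Suppose now that $\sum_{i<n}A(p)^iB(p)u_i=0$, and put $u(s)=\sum_{i<n}u_is^i$. Then
$$
B(p)u(s)=\sum_{i<n}\bigl(s^iI-A(p)^i\bigr)B(p)u_i
$$
is left divisible by $sI-A(p)$. So $u$ is part of a polynomial kernel vector, and $gu$ is polynomial. Its coefficient of $s^{-1}$ is $\sum_{i<n}r_i(p)u_i$, which must therefore vanish.

Thus $r(p)=[r_0(p)\ \cdots\ r_{n-1}(p)]$ annihilates $\ker R(p)$, so it lies in the row space of $R(p)$. The points $p$ considered are Zariski dense, and Lemma 2 gives $r=wR$ with $w$ constant. Finally, $(w_j-w)R(p^j)=0$, so $w_j=w$ for all $j$. ∎

*Proof of Theorem 4.* Let $\Sigma'$ have dimension at most $n$ and match the data. Its dimension is then $n$, and there are isomorphisms $S_j$ from the local models to its frozen models. Since
$$
S_j\hat A_j^{\,i}\hat B_j=A'(p^j)^iB'(p^j),
$$
the rows of $[S_1\ \cdots\ S_N]$ are $n$ independent elements of $W$. So $\dim W\ge n$.

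If $\dim W=n$, then $S_j=ST_j$ for a single nonsingular $S$. Step 4 therefore succeeds. Since the points contain an affine basis, it returns a system isomorphic to $\Sigma'$. Conversely, any system returned in Step 4 matches the data. This proves Part 1, and Part 2 follows from Lemma 4. ∎

*Proof of Corollary 1.* The matrix $K$ defining $W$ depends polynomially on the data. At the exact data, $K^\top K$ has exactly $n$ zero eigenvalues. The spectral subspace of its $n$ smallest eigenvalues therefore depends smoothly on nearby data. Normalization, inversion of the $T_j$ and least squares are smooth there as well. The output is thus a locally Lipschitz function of the data, and at the exact data it is isomorphic to $\Sigma$. ∎

### D. Proof of Theorem 5

*Part 1.* Restrict to the systems whose frozen models are minimal at all $N$ points of $Q$, a generic condition. Strictly proper transfer matrices of McMillan degree $n$ form a set of dimension $n(m+\ell)$. Consider the semialgebraic map sending $\Sigma$ to its $N$ transfer matrices.

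By the fiber dimension formula [19], the union of its fibers of dimension at most $n^2$ has dimension at most $n^2+Nn(m+\ell)$. For $N<N_*$, this is smaller than
$$
\dim\Theta=(k+1)\bigl(n^2+n(m+\ell)\bigr).
$$
So the fiber through a generic $\Sigma$ has dimension greater than $n^2$. It cannot be a finite union of isomorphism classes.

*Part 2.* By duality, assume $m\ge\ell$. The space $W(\Sigma,Q)$ is the kernel of a matrix that is polynomial in $(A_i,B_i)$, and its dimension is always at least $n$. It therefore suffices to find one pair $(A,B)$ for which the dimension is $n$. The dimension is then $n$ generically, and Theorem 4 applies.

Write $n=n_1+\dots+n_h$ with $h\le\lfloor m/2\rfloor$ and $1\le n_b\le\nu$. Let $(A,B)$ be a direct sum of generic two-input pairs of dimensions $n_b$, and let any remaining columns of $B$ be zero. The conditions defining $W$ split over the summands.

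If $Q$ is $2\nu$-determining, apply Theorem 2 and Lemma 4 to each summand. They show that $W$ contains only constant tuples.

If $Q$ is a star, restrict each summand to each of the $k$ lines. The restriction is a generic two-input pair with one scheduling variable, and $2\nu+1$ points on a line are $2\nu$-determining for it. Hence every element of $W$ is constant on each line. The lines share the center of the star, so the element is constant.

*Part 3.* Put $N=2k\nu+1$ and work over $\mathbb C$. Let $\Phi$ send $(\Sigma,p^1,\dots,p^N)$ to these points together with the first $2n$ Markov parameters of the $N$ frozen models.

The proof of Theorem 4 also applies to complex $\Sigma'$. So Part 2 provides a fiber of $\Phi$ that is a single isomorphism class and has dimension $n^2$. By (F1), a generic fiber has dimension at most $n^2$. It consists of frozen-minimal systems, whose classes have dimension $n^2$. Hence it is a finite union of classes.

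By Theorems 1 and 2, for generic $\Sigma$ each of these classes, other than that of $\Sigma$, has a different frozen transfer function at a generic further point $p^{N+1}$. The tuples $(\Sigma,p^1,\dots,p^{N+1})$ for which uniqueness fails thus form a constructible set that is not dense. Such a set lies in a proper algebraic subset. ∎

### E. Proof of Theorem 6

We first show that a transformation between frozen models cannot have a pole at a generic simple pole of the system matrices.

**Lemma 5.** *Near $\tau=0$, let*
$$
[A\ \ B]=\tau^{-1}L[F\ \ H]+[\bar A\ \ \bar B]+O(\tau),
$$
*where $L$ has $r$ columns. Assume that $FL$ is nonsingular, that $(FL,H)$ is controllable, and that*
$$
\bigl(\bar A-JF,\ [\bar B-JH\ \ L]\bigr),\qquad J=\bar AL(FL)^{-1}, \tag{3}
$$
*is controllable. Let $[A'\ B']$ have at most a simple pole at $0$, with residue $[A_-'\ B_-']$ of rank at most $r$. Then every meromorphic $T$ with $\det T\not\equiv0$, $TA=A'T$ and $TB=B'$ is holomorphic at $0$.*

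*Proof.* The matrices $A_-'$ and $LF$ have the same characteristic polynomial, so $A_-'$ has $r$ nonzero eigenvalues. The rank assumption then implies that $\mathbb C^n=\ker A_-'\oplus\operatorname{im}A_-'$ and $\operatorname{im}B_-'\subseteq\operatorname{im}A_-'$. Let $\Pi$ be the projection onto $\ker A_-'$ along $\operatorname{im}A_-'$, and let $\bar A'$ be the constant Laurent coefficient of $A'$.

Suppose that $T=\tau^{-e}(T_0+\tau T_1+\cdots)$ with $e\ge1$ and $T_0\ne0$. The terms of order $\tau^{-e-1}$ give
$$
T_0LF=A_-'T_0,\qquad T_0LH=0 .
$$
Hence $T_0L(FL)^iH=0$ for all $i$, and controllability gives $T_0L=0$. It follows that $A_-'T_0=0$, so $\Pi T_0=T_0$.

Multiply the terms of order $\tau^{-e}$ on the left by $\Pi$. With $Y=\Pi T_1L$, we obtain
$$
T_0\bar A+YF=\Pi\bar A'T_0,\qquad T_0\bar B+YH=0 .
$$
Multiplying the first equation on the right by $L$ gives $Y=-T_0J$. Therefore
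$$
T_0(\bar A-JF)=\Pi\bar A'T_0,\qquad T_0(\bar B-JH)=0,\qquad T_0L=0 .
$$
So $T_0$ annihilates the reachable subspace of (3). This forces $T_0=0$, a contradiction. ∎

For fixed $L,F,H$ with $FL$ nonsingular, the pair (3) is controllable for generic $(\bar A,\bar B)$. Indeed, it is controllable when $\bar AL=0$ and $(\bar A,\bar B)$ restricts to a controllable pair on $\ker F$.

*Proof of Theorem 6.* Both classes are closed under duality, so assume $m\ge2$. A generic member is frozen-minimal. Frozen equivalence then gives $D'=D$ and a rational matrix $T(p)$ relating the frozen models. We must show that $T$ is constant.

First let $k=1$, with block size $r$. We check the hypotheses of Lemma 5 in each class.

- In the low-rank class, the only pole is at infinity. Generically $FL$ is nonsingular and $(FL,H)$ is controllable. The matrices of $\Sigma'$ have no finite poles, and their residue at infinity has rank at most $r$.
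- In the linear fractional class, a generic $E$ has $r$ distinct nonzero eigenvalues. The system matrix then has $r$ simple poles with rank-one residues and is regular at infinity. Generically $FL\ne0$ and $H\ne0$ at each pole. Thus $\operatorname{tr}A'=\operatorname{tr}A$ has $r$ distinct poles. The system matrix of $\Sigma'$ has McMillan degree at most $r$ in $p$. So it has exactly these poles, each simple with a rank-one residue.

In both cases, changing $M_0$ translates the values of $[A\ B]$ at all regular points, and its constant Laurent coefficients at all poles. Hence (3) is controllable at every pole for generic $M_0$.

By Lemma 1, the values of $M_0$ that make a given regular point uncontrollable have codimension at least two. Their union over all regular points of $\mathbb{CP}^1$ has codimension at least one. So, generically, $(A,B)$ is controllable at every regular point.

At a regular point, $T$ is holomorphic because $TR=R'$ and $R$ has full row rank. At a pole, it is holomorphic by Lemma 5. A rational matrix without poles on $\mathbb{CP}^1$ is constant.

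Now let $k$ be arbitrary. Restrict both systems to the line through a point $p^\circ$ in the $i$-th coordinate direction. The restrictions belong to the corresponding one-variable class with block size $r_i$. The parameters of the restriction of $\Sigma$ depend rationally on $(\Sigma,p^\circ)$, and they take all possible values already for $p^\circ=0$. Hence the restriction is generic for generic $(\Sigma,p^\circ)$.

By the case $k=1$, we have $\partial T/\partial p_i=0$ at a generic point, and so identically. This holds for every $i$, and $T$ is constant. ∎
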